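\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,bookmarks=true]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RS{{\mathrm{RS}}}
\newcommand\ORS{{\mathrm{ORS}}}
\newcommand\Cay{{\mathrm{Cay}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\F{{\mathbb{F}}}
\newcommand\E{{\mathbb{E}}}
\newcommand\eps{\varepsilon}

\title{Ruzsa-Szemer\'edi graphs and matching covers\\ in the finite field model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The fully dynamic matching algorithms of Behnezhad and Ghafari \cite{bg} and of Assadi, Khanna, and Kiss \cite{akk} are fast if ordered Ruzsa-Szemer\'edi (ORS) graphs with linear-size matchings are sparse. By a theorem of Pratt \cite{pratt}, this comes down to an old question: does every $n$-vertex Ruzsa-Szemer\'edi (RS) graph with linear-size matchings have only $n^{o(1)}$ of them?

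We answer this question in the finite field model, where the matchings must be induced in a Cayley graph of $\F_p^d$ for a fixed prime $p$. Here both RS and ORS graphs have at most $2^{O(\sqrt{\log n}\log\log n)}$ matchings. More generally, every Cayley graph of $\F_p^d$ has a Cayley subgraph of this degree which preserves the maximum matching between every two vertex sets up to $\eps n$. That degree is optimal up to the factor $\log\log n$ in the exponent. We deduce an arithmetic removal lemma in which one of the three sets may be arbitrarily sparse, with no pseudorandomness assumption. We also show that the $n^{\Omega(1/\log\log n)}$ bound of Fischer et al.\ \cite{fln} is optimal among Cayley constructions with bounded steps on tori of prime power side.
\end{abstract}

\section{Introduction}
How quickly can one maintain a $(1-\eps)$-approximate maximum matching in an $n$-vertex graph whose edges are being inserted and deleted? A natural approach is to keep a sparse subgraph which contains a nearly maximum matching between any two sets of vertices. The obstruction to this approach is the following structure, introduced in \cite{rs} and, in its ordered form, in \cite{bg}.

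\begin{definition}
Let $G$ be the union of edge-disjoint matchings $M_1,\ldots,M_t$ of size $r$. We call $G$ an $(r,t)$-$\RS$ graph if each $M_i$ is an induced matching of $G$, and an $(r,t)$-$\ORS$ graph if each $M_i$ is an induced matching of $M_i\cup\cdots\cup M_t$.

The largest possible values of $t$ on $n$ vertices are written $\RS(n,r)$ and $\ORS(n,r)$.
\end{definition}

The algorithm of \cite{akk} has update time $n^{o(1)}\cdot\ORS(n,\Theta_\eps(n))$, and Pratt \cite{pratt} showed that $\ORS$ can be replaced by $\RS$ in this bound. For small fixed $\eps$, the best bounds in the literature are
\[
n^{\Omega(1/\log\log n)}\le \RS(n,\eps n)\le n^{1-o(1)}.
\]
The lower bound is from \cite{fln,gkk}, and the upper bound, which saves only a very slowly growing factor, is from \cite{fox}. See \cite{fhs} for more background.

The classical examples come from abelian groups, and their matchings are induced for a reason that survives translation. To make this precise, let $H$ be a graph whose vertex set is a finite abelian group $\Gamma$. The \emph{steps} of $H$ are the differences $\pm(y-x)$ over its edges $\{x,y\}$. We write $\Cay(H)$ for the Cayley graph with these steps, that is, the union of all translates of $H$.

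\begin{definition}
An $\RS$ graph $G$ on $\Gamma$ is \emph{Cayley} if each $M_i$ is induced in $\Cay(G)$. An $\ORS$ graph on $\Gamma$ is \emph{Cayley} if each $M_i$ is induced in $\Cay(M_i\cup\cdots\cup M_t)$.

The largest possible values of $t$ are written $\RS(\Gamma,r)$ and $\ORS(\Gamma,r)$.
\end{definition}

No structure is required of the matchings themselves. Their vertex sets are arbitrary, and each may use many different steps. Any partition of a Cayley graph into induced matchings of equal size qualifies. The examples of \cite{rs} can be realized in this way, giving $\RS(\Z_n,n^{1-o(1)})\ge n^{1-o(1)}$. A variant of the construction of \cite{fln} is Cayley on a torus $\Z_q^d$ (Lemma~\ref{fln}).

We have $\RS(\Gamma,r)\le\ORS(\Gamma,r)$. Can either be polynomially large for linear $r$ in the usual model setting of additive combinatorics, $\Gamma=\F_p^d$? We show that neither can. Throughout, $q$ is a power of a prime $p$, $\Gamma=\Z_q^d$, $n=q^d$, $0<\eps<1$, and
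\[
R(\eps)=\binom{d+k}{k},\qquad\text{where } k=\left\lfloor q\sqrt{2d\ln(4/\eps)}\right\rfloor .
\]
For fixed $\eps$ and $q\le\sqrt d$, the inequality $\binom{d+k}{k}\le (e(d+k)/k)^k$ gives
\begin{equation}\label{size}
\log R(\eps)=O\!\left(q\sqrt d\,\log(2\sqrt d/q)\right).
\end{equation}

\begin{theorem}\label{main}
We have $\ORS(\Z_q^d,\eps n)\le 2R(\eps/2)/\eps$. In particular, for fixed $q$ and $\eps$,
\[
\RS(\Z_q^d,\eps n)\le \ORS(\Z_q^d,\eps n)\le 2^{O(\sqrt{\log n}\log\log n)}.
\]
\end{theorem}

For fixed $q$ the bound is still $n^{o(1)}$ when the matchings have size $n^{1-o(1)}$, in contrast with cyclic groups. For comparison, the bounds on tricolored sum-free sets \cite{bcc} limit an induced matching in such a Cayley graph to $n^{1-c_q}$ different steps, which is only a polynomial saving. Letting $q$ grow, we find that the bound of \cite{fln} is optimal within a broad class of constructions.

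\begin{corollary}\label{torus}
Fix $\eps$ and $L\ge1$. A Cayley $(\eps n,t)$-$\ORS$ graph on $\Z_q^d$ has $t\le n^{O(1/\log\log n)}$ if either $q\le\sqrt d$ or all of its steps lie in $\{-L,\ldots,L\}^d$. For $\eps\le1/160$ and infinitely many $n$, there are Cayley $\RS$ graphs of the second kind with $t\ge n^{\Omega(1/\log\log n)}$.
\end{corollary}

Behind Theorem~\ref{main} is a sparsification theorem, and for this we obtain nearly matching bounds. For $U\subseteq\Gamma$, let $B_U$ be the bipartite graph on two copies of $\Gamma$ in which $x$ on the left is joined to $y$ on the right when $y-x\in U$. Let $\mu_U(X,Y)$ be the size of a maximum matching of $B_U$ between a left set $X$ and a right set $Y$. Following \cite{gkk}, a subgraph of $B_U$ is an \emph{$\eps$-matching cover} if, for all $X$ and $Y$, it has a matching of size at least $\mu_U(X,Y)-\eps n$ between them.

\begin{theorem}\label{cover}
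\begin{enumerate}
\item[(a)] Every $U\subseteq\Z_q^d$ has a subset $U'$ of size at most $R(\eps)$ such that $B_{U'}$ is an $\eps$-matching cover of $B_U$.
\item[(b)] If $\eps\le10^{-6}$, $d$ is sufficiently large, and $q\le\sqrt d$, then there is a set $U\subseteq\Z_q^d$ such that every $\eps$-matching cover of $B_U$ has average degree $2^{\Omega(q\sqrt d)}$.
\end{enumerate}
\end{theorem}

By \eqref{size}, the optimal degree is therefore $2^{(\log n)^{1/2+o(1)}}$ for fixed $q$, and $n^{\Theta(1/\log\log n)}$ for $\sqrt d/2\le q\le\sqrt d$. Abelian Cayley graphs have spectral sparsifiers of much smaller degree \cite{kps,bkmt}, but part (b) shows that such sparsifiers cannot in general preserve matchings.

Part (a) also has a dynamic consequence. Suppose that vertices enter and leave $X$ and $Y$, and that every $\eps n$ updates we recompute a $(1-\eps)$-approximate matching between them in $B_{U'}$. Once $U'$ has been found, this maintains a matching of size $\mu_U(X,Y)-O(\eps n)$ in amortized time $O(R(\eps)/\eps^2)$ per vertex update. This is $n^{o(1)}$ for fixed $q$ and $\eps$, however large $U$ is.

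Finally, we obtain a removal lemma. The polynomial removal lemma of Fox and Lov\'asz \cite{fl} for the equation $x+u=y$ allows $\eps n$ deletions from each set, so it is vacuous when $u$ ranges over fewer than $\eps n$ elements. Below, deletions of $u$ are measured by an arbitrary distribution, for example the uniform distribution on a sparse set.

\begin{theorem}\label{removal}
Let $X,Y\subseteq\Z_q^d$ and let $\nu$ be any probability distribution on $\Z_q^d$. Suppose that for $x$ uniform and $u\sim\nu$ independent,
\[
\Pr[x\in X,\ x+u\in Y]\le\delta:=\frac{\eps^2}{40R(\eps/2)}.
\]
Then there is a set $U$ with $\nu(U)\ge1-\eps$ such that, after deleting at most $\eps n$ elements in total from $X$ and $Y$, we have $(X+U)\cap Y=\emptyset$.

Under the hypotheses of Theorem~\ref{cover}(b), this statement fails for some $\delta=2^{-\Omega(q\sqrt d)}$.
\end{theorem}

These results do not improve the upper bound on $\RS(n,\eps n)$ for general graphs. They show that a construction with polynomially many linear-size matchings must either give up translation invariance or leave the range of Corollary~\ref{torus}.

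\section{An upper bound on $\ORS$ via matching covers}
Let $\F$ be an infinite field of characteristic $p$. We identify functions $\phi:\Gamma\to\F$ with elements of the group algebra $\F[\Gamma]$, and write $[u]$ for the indicator function of $u$. Let $A_\phi$ be the $n\times n$ matrix with entries $A_\phi(x,y)=\phi(y-x)$. Its rank is the rank of multiplication by $\phi$ on $\F[\Gamma]$.

The proof plays two facts against each other. A large matching in $B_U$ yields a function supported on $U$ whose matrix has a large nonsingular submatrix. On the other hand, $\F[\Gamma]$ has a subspace of very small codimension on which all of these matrices have low rank.

\begin{lemma}\label{greedy}
For all $U,X,Y\subseteq\Gamma$, there is a function $\phi$ supported on $U$ such that the $X\times Y$ submatrix of $A_\phi$ has rank at least $\mu_U(X,Y)/2$.
\end{lemma}
\begin{proof}
Write $U=\{u_1,\ldots,u_m\}$ and give the edge $(x,x+u_j)$ the label $j$. The edges with a given label form a matching. For $j=1,\ldots,m$ in turn, let $N_j$ consist of \emph{all} edges between $X$ and $Y$ which have label $j$ and share no vertex with $N_1\cup\cdots\cup N_{j-1}$. Then $N=\bigcup_jN_j$ is a maximal matching between $X$ and $Y$, so $|N|\ge\mu_U(X,Y)/2$.

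Regard the values $\alpha_j=\phi(u_j)$ as indeterminates, and consider the square submatrix of $A_\phi$ indexed by the endpoints of $N$. Its determinant is a signed sum of monomials, one for each perfect matching of $B_U$ on these vertices. The monomial of $N$ is $\prod_j\alpha_j^{|N_j|}$.

We claim that a perfect matching $N'$ with this monomial must equal $N$. Suppose by induction that $N'$ contains $N_1\cup\cdots\cup N_{j-1}$. Then its edges of label $j$ avoid the vertices of this union, and hence belong to $N_j$. There are $|N_j|$ of them, so $N'$ contains $N_j$ as well. This proves the claim.

The determinant thus has a coefficient equal to $\pm1$. Since $\F$ is infinite, it is nonzero for some choice of $\alpha_1,\ldots,\alpha_m\in\F$.
\end{proof}

\begin{lemma}\label{ideal}
There is a subspace $J_\eps\subseteq\F[\Gamma]$ of codimension at most $R(\eps)$ such that $A_\psi$ has rank at most $\eps n/2$ for every $\psi\in J_\eps$.
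\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_d$ be the standard generators of $\Gamma$, and put $z_i=[e_i]-[0]$. As $q$ is a power of $p$, we have $z_i^q=[qe_i]-[0]=0$. Hence
\[
\F[\Gamma]\cong\F[z_1,\ldots,z_d]/(z_1^q,\ldots,z_d^q),
\]
with a basis formed by the $n$ monomials whose exponents lie in $\{0,\ldots,q-1\}$. Let $k$ be as in the definition of $R(\eps)$, and let $J_\eps$ be the span of the basis monomials of degree at least $k+1$. Its codimension is at most $\binom{d+k}{k}$.

Put $D=d(q-1)/2$ and $s=(k+1)/2$. Multiplication by $\psi\in J_\eps$ sends every monomial of degree greater than $D-s$ into the span of the monomials of degree greater than $D+s$. Its rank is therefore at most the number of basis monomials whose degree differs from $D$ by at least $s$. The degree of a uniformly random basis monomial has mean $D$ and is a sum of $d$ independent variables in $[0,q-1]$. By Hoeffding's inequality, the rank is at most
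\[
2n\exp\!\left(-\frac{(k+1)^2}{2dq^2}\right)\le\frac{\eps n}{2}.\qedhere
\]
\end{proof}

For $U\subseteq\Gamma$, let $\langle U\rangle_\eps$ denote the span of the images of $\{[u]:u\in U\}$ in $\F[\Gamma]/J_\eps$. This space has dimension at most $R(\eps)$.

\begin{lemma}\label{span}
If $U'\subseteq U$ and $\langle U'\rangle_\eps=\langle U\rangle_\eps$, then $B_{U'}$ is an $\eps$-matching cover of $B_U$.
\end{lemma}
\begin{proof}
Fix $X$ and $Y$. By K\H{o}nig's theorem, we can delete $\mu_{U'}(X,Y)$ vertices to obtain sets $X_0\subseteq X$ and $Y_0\subseteq Y$ with no edge of $B_{U'}$ between them. It suffices to show that $\mu_U(X_0,Y_0)\le\eps n$.

Let $\phi$ be given by Lemma~\ref{greedy} for $U,X_0,Y_0$. By hypothesis $\phi=\phi'+\psi$, where $\phi'$ is supported on $U'$ and $\psi\in J_\eps$. The matrix $A_{\phi'}$ vanishes on $X_0\times Y_0$, so $A_\phi$ agrees with $A_\psi$ there. Lemma~\ref{ideal} now gives $\mu_U(X_0,Y_0)/2\le\eps n/2$.
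\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}(a)]
Choose $U'\subseteq U$ whose images form a basis of $\langle U\rangle_\eps$, and apply Lemma~\ref{span}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M_1,\ldots,M_t$ be the matchings of a Cayley $(\eps n,t)$-$\ORS$ graph, and let $U_i$ be the set of steps of $M_i\cup\cdots\cup M_t$. Then $U_t\subseteq\cdots\subseteq U_1$. Choose elements of $U_t$ giving a basis of $\langle U_t\rangle_{\eps/2}$, extend it by elements of $U_{t-1}$ to a basis of $\langle U_{t-1}\rangle_{\eps/2}$, and continue in this way. We obtain one set $U'$ of size at most $R(\eps/2)$ such that
\[
\langle U'\cap U_i\rangle_{\eps/2}=\langle U_i\rangle_{\eps/2}\qquad\text{for every } i.
\]

Orient the edges of $M_i$ arbitrarily, and let $X_i$ and $Y_i$ be the sets of tails and heads. By the Cayley property, the only edges of $B_{U_i}$ between $X_i$ and $Y_i$ are the $\eps n$ oriented edges of $M_i$. By Lemma~\ref{span}, at least $\eps n/2$ of them lie in $B_{U'}$. The matchings are edge-disjoint and $B_{U'}$ has $n|U'|$ edges, so $t\eps n/2\le nR(\eps/2)$. The second assertion follows from \eqref{size}.
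\end{proof}

\begin{proof}[Proof of Corollary~\ref{torus}]
Suppose first that $q\le\sqrt d$, so that $\log\log n=O(\log d)$. Put $\lambda=q/\sqrt d$. Theorem~\ref{main} and \eqref{size} give
\[
\frac{\log t}{\log n}=O\!\left(\frac{\lambda\log(2/\lambda)}{\log q}\right).
\]
If $q\ge d^{1/4}$, the right side is $O(1/\log d)$ because $\lambda\log(2/\lambda)$ is bounded. If $q<d^{1/4}$, it is $O(d^{-1/4}\log d)$, which is also $O(1/\log d)$.

Now suppose that $q>\sqrt d$ and the steps lie in $\{-L,\ldots,L\}^d$. Counting edges gives $t\le(2L+1)^d/\eps\le n^{O(1/\log q)}$, and in this case $\log\log n=O(\log q)$. The lower bound is Lemma~\ref{fln} below.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{removal}]
Write $R=R(\eps/2)$ and $S=\lceil4R/\eps\rceil\le5R/\eps$. Draw $u_1,\ldots,u_S$ independently from $\nu$, and independently draw $s$ uniformly from $\{0,\ldots,S-1\}$. Let $U'=\{u_1,\ldots,u_s\}$, and let $U\supseteq U'$ consist of all $u\in\Gamma$ whose image lies in $\langle U'\rangle_{\eps/2}$.

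The span of the samples increases at most $R$ times, so
\[
\E\,\nu(\Gamma\setminus U)=\Pr[u_{s+1}\notin U]\le R/S\le\eps/4.
\]
The expected number of edges of $B_{U'}$ between $X$ and $Y$ is at most $S\delta n\le\eps n/8$. By Markov's inequality, some outcome has both $\nu(U)\ge1-\eps$ and $\mu_{U'}(X,Y)\le\eps n/2$. Lemma~\ref{span} gives $\mu_U(X,Y)\le\eps n$, and K\H{o}nig's theorem supplies the elements to delete.
\end{proof}

We remark that Lemma~\ref{ideal} is the argument of Croot, Lev, and Pach \cite{clp} and Ellenberg and Gijswijt \cite{eg}, in the group algebra form due to Petrov \cite{petrov}. We use it within a few standard deviations of the middle degree, where the codimension is subpolynomial. Green \cite{green} applied that argument to a function supported on the steps of a Cayley graph in order to bound independent sets. The closest precedent for Lemma~\ref{span} is Ellenberg's theorem on sumsets \cite{ellenberg}, which combines the same argument with Meshulam's theorem on spaces of low-rank matrices \cite{meshulam}. Lemma~\ref{greedy} is a leading-term argument in the spirit of Meshulam's.

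The assumption that $q$ is a prime power enters only through Lemma~\ref{ideal}. For other moduli the problem contains that of bounding matching vector families, for which see \cite{bdl}.

\section{Lower bounds}
For matching covers and for the removal lemma, we use level sets of a sum of coordinate functions, as in Ruzsa's niveau sets \cite{ruzsa}. No fixed step is likely to increase the sum by much. However, a step that depends on the starting point can do so while keeping the endpoint well spread.

\begin{lemma}\label{niveau}
Let $d$ be sufficiently large and $2\le q\le\sqrt d$. There are a number $m\ge q\sqrt d/36$, sets $U,X,Y\subseteq\Gamma$, and jointly distributed random elements $\mathbf x,\mathbf u$ of $\Gamma$ such that:
\begin{enumerate}
\item[(i)] for every $u\in U$, at most $e^{-m/16}n$ elements $x\in X$ have $x+u\in Y$;
\item[(ii)] $\mathbf x$ is uniform, and $\Pr[\mathbf x+\mathbf u\in C]\le\sqrt{e|C|/n}$ for every $C\subseteq\Gamma$;
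\item[(iii)] $\Pr[\mathbf u\notin U]\le e^{-m/3}$ and $\Pr[\mathbf x\in X,\ \mathbf u\in U,\ \mathbf x+\mathbf u\in Y]\ge1/140$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\Z_q$ with $\{0,\ldots,q-1\}$, and put $h=\lfloor q/2\rfloor\ge q/3$. Define
\[
g(z)=\min(z,q-z),\qquad f(x)=\sum_{j=1}^dg(x_j),\qquad
\theta(z)=\begin{cases}\min(z+1,h-z)/\sqrt d&\text{if } z<h,\\0&\text{otherwise.}\end{cases}
\]
Then $0\le\theta\le1$. For every $z\in\Z_q$ we have $|g(z+1)-g(z)|\le1$ and $|\theta(z+1)-\theta(z)|\le1/\sqrt d$.

Choose $\mathbf x$ uniformly. Given $\mathbf x$, independently set $\mathbf u_j=1$ with probability $\theta(\mathbf x_j)$, and $\mathbf u_j=0$ otherwise. The number $|\mathbf u|$ of ones is binomial, with mean
\[
m:=\frac dq\sum_z\theta(z)\ge\frac{h^2\sqrt d}{4q}\ge\frac{h\sqrt d}{12}\ge\frac{q\sqrt d}{36}.
\]
Since $g(z+1)=g(z)+1$ for $z<h$, we always have $f(\mathbf x+\mathbf u)=f(\mathbf x)+|\mathbf u|$.

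The variance of $f(\mathbf x)$ is at most $h^2d/4$. By Chebyshev's inequality, $f(\mathbf x)$ is within $h\sqrt d\le12m$ of its mean with probability at least $3/4$. This range is covered by $97$ half-open intervals of length $m/4$, so there is a number $\tau$ with
\[
\Pr[\tau-m/4<f(\mathbf x)\le\tau]\ge1/130.
\]
Let $X=\{f\le\tau\}$ and $Y=\{f\ge\tau+m/2\}$, and let $U$ be the set of vectors in $\{0,1\}^d$ with at most $2m$ ones.

For (i), fix $u\in U$ and take $x$ uniform. Then $f(x+u)-f(x)$ is a sum of at most $2m$ independent terms, each with mean zero and lying in $[-1,1]$. By Hoeffding's inequality it is at least $m/2$ with probability at most $e^{-m/16}$.

For (ii), the coordinates of $\mathbf x+\mathbf u$ are independent. Each has density $1+\theta(z-1)-\theta(z)$ with respect to the uniform distribution on $\Z_q$, and this density has second moment at most $1+1/d$. The density of $\mathbf x+\mathbf u$ therefore has second moment at most $e$, and (ii) follows from Cauchy--Schwarz.

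For (iii), Chernoff bounds give $\Pr[|\mathbf u|>2m]\le e^{-m/3}$ and $\Pr[|\mathbf u|<3m/4]\le e^{-m/32}$. If neither event occurs and $\tau-m/4<f(\mathbf x)\le\tau$, then $\mathbf x\in X$, $\mathbf u\in U$, and $\mathbf x+\mathbf u\in Y$. For large $d$ this has probability at least $1/140$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}(b)]
Take $U,X,Y$ from Lemma~\ref{niveau}. If $\sigma n$ vertices meet all edges of $B_U$ between $X$ and $Y$, then (ii) and (iii) give $\sigma+\sqrt{e\sigma}\ge1/140$, and so $\sigma>10^{-5}$. By K\H{o}nig's theorem and translation invariance, $\mu_U(X+z,Y+z)>10^{-5}n$ for every $z\in\Gamma$.

An $\eps$-matching cover thus has at least $9\cdot10^{-6}n$ edges between $X+z$ and $Y+z$ for every $z$. By (i), any one edge lies between these sets for at most an $e^{-m/16}$ fraction of all $z$. Averaging over $z$, the cover has at least $9\cdot10^{-6}e^{m/16}n$ edges.
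\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{removal}]
Take $X,Y$ from Lemma~\ref{niveau}, and let $\nu$ be the distribution of $\mathbf u$. For $x$ uniform and $u\sim\nu$ independent, (i) and (iii) give
\[
\Pr[x\in X,\ x+u\in Y]\le e^{-m/16}+e^{-m/3}=2^{-\Omega(q\sqrt d)}.
\]
Suppose that all solutions could be destroyed by deleting at most $\eps n$ elements from $X$ and $Y$, together with a set of steps of $\nu$-measure at most $\eps$. Applying (ii) and (iii) to the dependent pair $(\mathbf x,\mathbf u)$ would give $2\eps+\sqrt{e\eps}\ge1/140$. This is false for $\eps\le10^{-6}$.
\end{proof}

It remains to check that the construction of \cite{fln} can be carried out on a torus.

\begin{lemma}\label{fln}
Let $d$ be large and let $q$ be the power of two with $4d<q\le8d$. There is a Cayley $\RS$ graph on $\Z_q^d$ with steps in $\{\pm1\}^d$ and with $\lfloor e^{d/400}\rfloor=n^{\Omega(1/\log\log n)}$ matchings of size at least $n/160$.
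\end{lemma}
\begin{proof}
By Hoeffding's inequality and a union bound, there are $t=\lfloor e^{d/400}\rfloor$ vectors $v_1,\ldots,v_t\in\{\pm1\}^d$ with $|v_i\cdot v_j|\le d/10$ for $i\ne j$. Let $X_i$ be the set of $x\in\Z_q^d$ such that $x_1$ is even and $v_i\cdot x\bmod q$ lies in $\{0,\ldots,\lfloor d/10\rfloor\}$. Let $M_i$ join each $x\in X_i$ to $x+v_i$. These are edge-disjoint matchings of size $(\lfloor d/10\rfloor+1)n/(2q)\ge n/160$.

Every step changes the parity of the first coordinate. An edge of the Cayley graph spanned by $M_i$ therefore joins some $x\in X_i$ to some $x'+v_i$ with $x'\in X_i$. Write $x'+v_i=x+w$, where $w\in\{\pm v_1,\ldots,\pm v_t\}$. Then $v_i\cdot w\equiv d+s\pmod q$ for some integer $s$ with $|s|\le d/10$. Since $|v_i\cdot w|\le d$ and $q>4d$, this congruence is an equality. Hence $v_i\cdot w\ge0.9d$, which forces $w=v_i$ and $x'=x$. The edge thus belongs to $M_i$.
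\end{proof}

\end{document}
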